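\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem*{thm-intro}{Theorem${}^\dagger$}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\bC{\mathbb C}\def\bQ{\mathbb Q}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\bV{\mathbb V}\def\bW{\mathbb W}\def\bP{\mathbb P}
\def\fa{\mathfrak a}\def\fg{\mathfrak g}\def\fh{\mathfrak h}
\def\fm{\mathfrak m}\def\fr{\mathfrak r}\def\fso{\mathfrak{so}}
\def\mon{\mathfrak{mon}}
\def\cO{\mathcal O}\def\cZ{\mathcal Z}
\def\Le{\Lambda_{\mathrm e}}
\def\olT{\overline T}\def\tPhi{\widetilde\Phi}\def\cD{\check D}
\def\sE{\mathsf E}\def\sh{\mathsf h}
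\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Effective SBB]{Effective Satake--Baily--Borel for period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every period image has a Satake--Baily--Borel compactification, defined by automorphic forms of some unknown weight. We show that a single weight serves for all variations of Hodge structure of bounded rank that are obtained from a given one by restriction, tensor operations, passage to summands and descent. In particular, one weight serves for all variations of bounded rank cut out of the cohomology of powers of varieties of bounded dimension and degree. We also show that a non-classical period space need not have a universal period image: its Hodge generic variations need not be induced from any finite collection, even up to isogeny.
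\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setup}\label{S:setup}

Varieties are complex, irreducible and quasi-projective. A \emph{variation} is a polarizable variation of pure rational Hodge structure, on a smooth variety, whose monodromy preserves a lattice. Let $\bW$ be a variation on $T=\olT\setminus Z$, with $\olT$ smooth and projective and $Z$ a simple normal crossing divisor. Suppose that the local monodromy is unipotent. The Griffiths bundle
\[
 \Lambda(\bW)\ =\ \bigotimes_p\,\det(\Gr^p_F)^{\otimes p}
\]
then has a canonical extension $\Le=\Le(\bW)$ to $\olT$. Let $Z_\infty\subset Z$ be the union of the components with nontrivial local monodromy. We call a section of $\Le^{\otimes m}$ an \emph{automorphic form of weight $m$}, and a \emph{cusp form} if it vanishes on $Z_\infty$.

\begin{definition}
The variation $\bW$ is \emph{$m$--free} if the automorphic forms of weight $m$ have no common zero on $\olT$, and the cusp forms of weight $m$ have no common zero outside $Z_\infty$.
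\end{definition}

If the period domain is hermitian, the theorems of Baily--Borel and Borel \cite{BB,Bor} make $\bW$ $m$--free for some $m>0$. Green, Griffiths and Robles \cite{GGR} proposed an analog of the Satake--Baily--Borel (SBB) compactification for an arbitrary period map, and conjectured that it is projective. (Up to $2$--torsion, $\Le$ is their line bundle or its square.) Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} constructed the projective compactification, using \cite{BBT} and the torsion theorem of \cite{GGR}. Another proof of semi-ampleness is given in \cite{HLS}. So every $\bW$ is $m$--free for some $m$.

\subsection{A conjecture on the weight}

In the hermitian case the forms live on the period space $\Gamma\backslash D$, and so one weight works for all period maps with that target. A non-classical period space is not algebraic \cite{GRT}. The forms of \cite{BFMT} are produced separately on each period image, and their weight is not controlled. The following is the analog for $\Le$ of the effective b-semi-ampleness conjecture of Prokhorov and Shokurov \cite[Conjecture 7.13]{PS}.

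\begin{conjecture}\label{conj}
For each $r$ there is an $m>0$ such that every variation of rank at most $r$ with unipotent local monodromy is $m$--free.
\end{conjecture}

The uniform statements of this kind known to us, such as those of \cite{EFGMS} for abelian and symplectic fibres, concern hermitian domains. We do not prove Conjecture \ref{conj} in full. We prove it for everything that can be generated from any one variation.

\begin{definition}
Let $\bV$ be a finite direct sum of variations on $B$. A variation $\bW$ on $T$ is \emph{subordinate to $\bV$} if there are a smooth variety $T'$, a dominant morphism $u:T'\to T$ and an arbitrary morphism $f:T'\to B$, such that the local system $u^*\bW$ is a summand of a finite sum of local systems $f^*(\bV^{\otimes a}\otimes(\bV^\vee)^{\otimes b})$.
\end{definition}

\begin{thm-intro}[Theorem \ref{T:main}]
There is an $m=m(\bV,r)$ such that all variations of rank at most $r$ subordinate to $\bV$ are $m$--free.
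\end{thm-intro}

\noindent (A dagger marks an abbreviated statement; the full one is in the body of the paper.)

So Conjecture \ref{conj} holds for variations cut out of the cohomology of powers of varieties of bounded dimension and degree (Corollary \ref{C:geom}). Over a curve, the number of degenerations of such a variation is bounded linearly by $\deg\Le$, independently of the genus (Corollary \ref{C:curve}).

\begin{remark}
One cannot simply restrict forms from $B$. If $f^*\bV=\bW\oplus\bW'$, restriction gives sections of powers of $\Lambda(\bW)\otimes\Lambda(\bW')$, and not of $\Lambda(\bW)$. Moreover, taking a norm along $u$ multiplies the weight by $\deg u$, which is unbounded. The next theorem removes both obstacles.
\end{remark}

\subsection{The structure of subordinate variations}

Decompose the Lie algebra of the monodromy group into $\bQ$--simple factors. The hermitian factors are handled on locally symmetric varieties. For the others we have the following.

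\begin{thm-intro}[Theorem \ref{T:structure}]
There are finitely many variations $(Y_i,\fh_i)$, depending only on $\bV$, with this property. After a base change of bounded degree, each non-classical factor of each variation subordinate to $\bV$ becomes the whole monodromy algebra of a map to some $Y_i$.
\end{thm-intro}

\begin{remark}
The proof rests on the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT}, and on the distinction between typical and atypical Hodge loci developed by Baldi, Klingler and Ullmo \cite{BKU}. Section \ref{S:AS} is a version of the geometric Zilber--Pink theorem of \cite{BKU,BU}, proved in the form that we need. Section \ref{S:sub} should be compared with \cite[Theorem 3.3 and Proposition 3.4]{BKU}, and with Khelifa's bounds on the dimension of period images \cite{Khe}.
\end{remark}

\subsection{There is no universal period image}

One might hope that the Hodge generic period maps to a given period space all factor, up to Hecke correspondences, through finitely many period images. Their compactifications would then play the role of $(\Gamma\backslash D)^*$. This is false.

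\begin{thm-intro}[Theorem \ref{T:nouniv}]
Fix a lattice of signature $(8,q)$, with $35\le q\le 41$. The Hodge generic variations of type $(4,q,4)$ on that lattice are not all induced from finitely many variations, even up to isogeny and dominant base change. This is so already for those subordinate to the family of quintic surfaces.
\end{thm-intro}

\section{Review of monodromy and canonical extensions}\label{S:review}

References for this section are \cite{And,Del,GGK,Sch}.

\subsection{Neat variations}\label{S:neat}

We say that a variation is \emph{neat} if its monodromy is trivial modulo $3$ on some invariant lattice. A variation of rank $r$ becomes neat on an \'etale cover of degree at most $|\mathrm{GL}_r(\bZ/3)|$. Neatness passes to pullbacks, sums, tensor constructions and subvariations. For a neat variation the local monodromy is unipotent, and the Zariski closure of the monodromy group is connected. A dominant morphism of smooth varieties has image of finite index on fundamental groups. Hence \emph{dominant pullback changes neither the algebraic monodromy group of a neat variation, nor the morphisms between two neat variations.}

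\subsection{The monodromy algebra}\label{S:mon}

Let $\bV$ be a neat variation on $B$, or a finite sum of such, and let $H$ be its algebraic monodromy group. The group $H$ is semisimple, and normal in the generic Mumford--Tate group. Its Lie algebra is a subvariation
\[
 \fh\ =\ \mon(\bV)\ \subset\ \mathrm{End}(\bV)
\]
of weight zero. We write $\fh^k$ for the summand of type $(k,-k)$. The $\bQ$--simple ideals of $\fh$ are subvariations, which we call the \emph{factors} of $\bV$. They are pairwise non-isomorphic as local systems.

A \emph{simple variation} is a neat variation $\fm$ of $\bQ$--simple Lie algebras with $\mon(\fm)=\ad\fm$. Factors are simple variations. The grading of a simple variation is nontrivial, since a variation of type $(0,0)$ has finite monodromy. We say that $\fm$ is \emph{classical} if $\fm^k=0$ for all $|k|\ge2$.

The lifted period map $\tPhi$ takes values in a single orbit of $H(\bR)^+$. We denote the corresponding $H(\bC)$--orbit by $\cD_B$. It is a flag variety with tangent space $\fh_\bC/F^0$. It is the product of flag varieties $\cD_j$, one for each factor $\fh_j$, and the $j$-th component of $\tPhi$ is the lifted period map of $\fh_j$. In particular, the differentials of the period maps of $\bV$ and $\mon(\bV)$ have the same kernel.

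If $A\subset B$ is a smooth locally closed subvariety, we set $\fh_A=\mon(\bV|_A)$. This is a subvariation of $\fh|_A$, and after a choice of lift $\cD_A\subset\cD_B$.

\begin{lemma}\label{L:hodge}
An isomorphism between two simple variations, as local systems of Lie algebras, is an isomorphism of variations.
\end{lemma}

\begin{proof}
The complex simple ideals are graded, and are irreducible local systems. The Hodge components of a flat map are flat, by the theorem of the fixed part. So Schur's lemma makes the isomorphism homogeneous on each such ideal, say of degree $j$. It preserves the bracket, so $j=2j$.
\end{proof}

\subsection{Period images}\label{S:image}

Let $\bV$ be a neat variation on $B$, and let $\Gamma$ be the congruence subgroup of level $3$. By \cite[Theorem 1.1]{BBT}, the period map is a dominant morphism $B\to\wp$ followed by a closed embedding $\wp\subset\Gamma\backslash D$. Partition the image of $B$ into finitely many smooth locally closed subvarieties, which we call the \emph{strata}.

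Each stratum has dimension at most $\dim B$, and carries a neat variation with immersive period map. For any $f:T\to B$, the restriction of $f^*\bV$ to a dense open set is pulled back from a stratum. The dense stratum has the same algebraic monodromy group as $B$. It may be shrunk at the cost of adding strata of smaller dimension.

\subsection{Canonical extensions}

Let $f:\olT{}'\to\olT$ be a morphism of compactifications as in \S\ref{S:setup}, with $f(T')\subset T$. Canonical extensions with nilpotent residues commute with pullback, so $\Le(f^*\bW)=f^*\Le(\bW)$. Also
\begin{equation}\label{E:Zinf}
 f^{-1}(Z_\infty)\ =\ Z'_\infty\,.
\end{equation}
Indeed, the weight filtration is constant on the interior of a monodromy cone \cite{CK}. So a positive combination of local monodromy logarithms vanishes only if each of them does.

\begin{lemma}\label{L:free}
Let $\bW$ be a variation on $T$ with unipotent local monodromy.
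\begin{enumerate}
\item[(a)] If $\bW$ is $m$--free, then so is every pullback of $\bW$, and $\bW$ is $km$--free for all $k>0$.
\item[(b)] If $u:T'\to T$ is dominant and generically finite of degree $k$, and $u^*\bW$ is $m$--free, then $\bW$ is $km$--free.
\item[(c)] The property of being $m$--free does not depend on $\olT$, and is unchanged when $T$ is replaced by a dense open subset.
\item[(d)] $\bW$ is $m$--free for some $m>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the morphisms in (a) and (b) extend to the compactifications. Then (a) follows from \eqref{E:Zinf}. For (b), let $T_1\to\olT$ be the finite part of the Stein factorization. Forms on $\olT{}'$ descend to $T_1$. Given $t\in\olT$, choose a form of weight $m$ that is nonzero at each of the finitely many points of $T_1$ over $t$. If $t\notin Z_\infty$, choose a cusp form. Its norm has weight $km$, is nonzero at $t$, and is a cusp form in the second case.

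Any two compactifications are dominated by a third. So the case $k=1$ gives (c), and then (a) and (b) hold in general.

For (d) we may assume that $\bW$ is neat. By \cite[Theorems 1.1 and 1.2]{BFMT}, the period map extends to a morphism from $\olT$ to a projective compactification $\wp^{\mathrm{BB}}$ of $\wp$, and a power of $\Le$ is the pullback of an ample line bundle. The preimage of $\wp$ is $\olT\setminus Z_\infty$, because the period map extends to $\Gamma\backslash D$ exactly where the local monodromy is trivial. Pull back the sections of a high power of the ample bundle, and those among them that vanish on $\wp^{\mathrm{BB}}\setminus\wp$.
\end{proof}

\subsection{The highest root}\label{S:lie}

Let $\fg$ be a complex simple Lie algebra with dual Coxeter number $\sh$, and let $(e,y,e^-)$ be the $\mathfrak{sl}_2$--triple of the highest root. We use three standard facts \cite{CM,Wang}.
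\begin{enumerate}
\item[(L1)] The eigenvalues of $\ad y$ lie in $\{0,\pm1,\pm2\}$, the $2$--eigenspace is $\bC e$, and $\tr(\ad y)^2=4\sh$. The eigenspaces with nonzero eigenvalue generate $\fg$. If $\fg$ is graded, we may take $e$ of top degree, $e^-$ of bottom degree and $y$ of degree zero.
\item[(L2)] The orbit of $e$ has dimension $2\sh-2$. No nonzero nilpotent orbit is smaller.
\item[(L3)] Every nontrivial $\fg$--module has dimension at least $\sh$.
\end{enumerate}
The last one is read from the following table.
\[
\begin{array}{c|ccccccccc}
 & A_{n-1} & B_{n\ge3} & C_n & D_{n\ge4} & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\sh & n & 2n-1 & n+1 & 2n-2 & 4 & 9 & 12 & 18 & 30\\
\text{least dimension} & n & 2n+1 & 2n & 2n & 7 & 26 & 27 & 56 & 248
\end{array}
\]
The Galois group permutes the complex simple ideals of a $\bQ$--simple Lie algebra transitively, so they all have the same $\sh$.

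\section{Automorphic forms of bounded weight}\label{S:main}

Fix a finite direct sum $\bV$ of variations on $B$.

\begin{theorem}\label{T:main}
For every $r$ there is an integer $m=m(\bV,r)>0$ with the following property. Every variation of rank at most $r$ that is subordinate to $\bV$ and has unipotent local monodromy is $m$--free.
\end{theorem}

\begin{corollary}\label{C:geom}
Given $n$, $\delta$ and $r$, there is an $m>0$ with the following property. Let $\bW$ be a variation on $T$ of rank at most $r$, with unipotent local monodromy. Suppose that there are a dominant $T'\to T$ and a smooth family $X\subset\bP^N\times T'$ of projective varieties, of dimension at most $n$ and degree at most $\delta$, such that the pullback of $\bW$ is a local subsystem of the cohomology of some fibre power of $X$. Then $\bW$ is $m$--free.
\end{corollary}

\begin{proof}
After shrinking $T'$ and projecting, we may assume $N=2n+1$. The fibres are then parameterized by a scheme of finite type, which we stratify by finitely many smooth varieties. By the K\"unneth formula, $\bW$ is subordinate to the total cohomology of the universal family over one of these.
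\end{proof}

\begin{corollary}\label{C:curve}
In Theorem \ref{T:main} or Corollary \ref{C:geom}, suppose that $T$ is a curve. Then the number of points with nontrivial local monodromy is at most $m\deg\Le(\bW)$.
\end{corollary}

\begin{proof}
These points are zeros of a nonzero cusp form of weight $m$.
\end{proof}

We say that a simple variation $\fm$ on $T$ \emph{occurs in $\bV$} if there are a dominant $u:T'\to T$ and a morphism $f:T'\to B$ such that $f^*\bV$ is neat and $u^*\fm$ is isomorphic to one of its factors.

\begin{theorem}\label{T:structure}
There exist an integer $d$ and finitely many simple variations $\fh_i$, on smooth varieties $Y_i$, with the following property. If a non-classical simple variation $\fm$ on $T$ occurs in $\bV$, then there are a dominant, generically finite $u:T'\to T$ of degree at most $d$, and a morphism $f:T'\to Y_i$, such that
\[
 u^*\fm\ \simeq\ \mon(f^*\fh_i)\,.
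\]
If $\fm^k\ne0$ for some $k\ge3$, then $u^*\fm\simeq f^*\fh_i$.
\end{theorem}

\noindent Theorem \ref{T:structure} is proved in \S\S\ref{S:AS}--\ref{S:proof}. In the rest of this section we deduce Theorem \ref{T:main} from it.

\subsection{Decomposing the Griffiths bundle}

\begin{lemma}\label{L:index}
Let $\bW$ be a neat variation of rank at most $r$, with factors $\fm_i$. Set $a=4\cdot r!$. There are integers $0<a_i\le ar^3$ such that
\[
 \Le(\bW)^{\otimes a}\ \simeq\ \bigotimes_i\,\Le(\fm_i)^{\otimes a_i}\,.
\]
Moreover $Z_\infty(\bW)=\bigcup_iZ_\infty(\fm_i)$.
\end{lemma}

\begin{proof}
Let $\kappa_i$ be the Killing form of $\fm_i$. On a complex simple ideal of $\fm_{i,\bC}$, the trace form of $\bW$ equals $\kappa_i$ times the rational number $\tr(y^2)/4\sh$, by (L1). Both forms are defined over $\bQ$, so this number $c_i$ is the same on all the ideals of $\fm_{i,\bC}$. We have $\sh\le r$ by (L3), and $\tr(y^2)$ is an integer between $1$ and $r^3$. So $a_i=ac_i$ is an integer in the stated range.

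Fix a point $F$ in the image of $\tPhi$, and let $\sE$ act by $p$ on the summand of $\bW$ of type $(p,q)$. Since $\sE$ normalizes each $\fm_{i,\bC}$, we may write $\sE=\sum\sE_i+\sE'$, with $\sE_i\in\fm_{i,\bC}$ and $\sE'$ commuting with $\mon(\bW)$. For $x=\sum x_i\in\mon(\bW)_\bC$ we have $\tr(x\sE')=0$, because $x$ is a sum of commutators. Hence
\begin{equation}\label{E:char}
 \tr(x\sE)\ =\ \sum_i c_i\,\kappa_i(x_i,\sE_i)\,.
\end{equation}

Let $H$ be the algebraic monodromy group of $\bW$. The bundles $\Lambda(\bW)$ and $\Lambda(\fm_i)$ come from $H(\bC)$--equivariant line bundles on $\cD_T$. These correspond to the characters of the stabilizer of $F$ with differentials $\tr(x\sE)$ and $\kappa_i(x_i,\sE_i)$. The stabilizer is parabolic, and so connected. Therefore \eqref{E:char} gives the desired isomorphism, equivariantly, on $\cD_T$.

The local monodromy logarithms $N_j$ lie in $\mon(\bW)$. By the nilpotent orbit theorem, $\exp(-\sum\frac{\log t_j}{2\pi i}N_j)\,\tPhi$ extends across $Z$ as a holomorphic map to $\cD_T$. The canonical extensions are the pullbacks under this map, so the isomorphism extends to $\olT$. The last assertion holds because the adjoint representation of $\mon(\bW)$ is faithful.
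\end{proof}

\subsection{Classical factors}

\begin{lemma}\label{L:classical}
A classical simple variation is $m$--free for some $m$ depending only on its rank.
\end{lemma}

\begin{proof}
By \cite{Bor}, the variation is pulled back under a morphism to a quotient $X=\Gamma\backslash D$ of a bounded symmetric domain by a neat arithmetic group. The dimension $n$ of $X$ is less than the rank, and $\Lambda=K_X^{\otimes2}$. Let $(\overline X,Z)$ be a smooth projective toroidal compactification with simple normal crossing boundary, and set $L=K_{\overline X}+Z$. By \cite[Proposition 3.4]{Mum}, $\Le=2L$, and $L$ is the pullback of an ample line bundle $L^*$ on the SBB compactification $X^*$.

Let $\Delta$ be the pushforward of $Z$ to $X^*$. Then $K_{X^*}+\Delta\sim L^*$, and the pair $(X^*,\Delta)$ is log canonical, because $(\overline X,Z)$ is a crepant model of it (cf.~\cite{Ale}). Fujino's theorem \cite[Theorem 1.1]{Fuj} states that if $M$ is a nef Cartier divisor on a projective log canonical pair of dimension $n$, and $bM-(K+\Delta)$ is ample, then a multiple of $M$ depending only on $n$ and $b$ is base point free. Apply it with $M=L^*$ and $b=2$.

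For the cusp forms, note that $L$ is nef and big, and that $L^{\dim A}\cdot A\ge1$ for every subvariety $A\subset\overline X$ that meets $X$. The Angehrn--Siu theorem, in the form \cite[Theorem 5.8]{Kol}, then shows that $K_{\overline X}+kL=(k+1)L-Z$ has no base point on $X$ when $k>\binom{n+1}{2}$. Now use Lemma \ref{L:free}(a).
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

By Lemma \ref{L:free}(b) we may assume that $\bW$ is neat. By Lemma \ref{L:index} it suffices to show that every factor $\fm$ of $\bW$ is $m_1$--free, with $m_1$ bounded in terms of $\bV$ and $r$. (A product of cusp forms, one for each factor, is a cusp form for $\bW$.) If $\fm$ is classical, this is Lemma \ref{L:classical}.

Suppose that $\fm$ is non-classical. Choose $u$ and $f$ as in the definition of a subordinate variation, with $f^*\bV$ neat. Then $\mon(u^*\bW)$ is a quotient of $\mon(f^*\bV)$, so $\fm$ occurs in $\bV$ by Lemma \ref{L:hodge}. Replace $u$ and $f$ by the maps of Theorem \ref{T:structure}.

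By Lemma \ref{L:free}(d), the finitely many $\fh_i$ are all $m_0$--free for some $m_0$. So $f^*\fh_i$ is $m_0$--free. Its only factor is $u^*\fm$. Lemma \ref{L:index}, applied to $f^*\fh_i$, shows that $u^*\fm$ is $a_1m_0$--free, with $a_1$ bounded in terms of the rank of $\fh_i$. Since $\deg u\le d$, Lemma \ref{L:free}(b) completes the proof. \qed

\section{Intersections in the compact dual}\label{S:AS}

In this section $S$ is a smooth variety carrying a neat variation with immersive period map. We write $H$ for the algebraic monodromy group, $\fh=\bigoplus\fh_j$ for its Lie algebra, and $\cD_S=\prod\cD_j$. Codimensions of subvarieties of $\cD_S$ are taken in $\cD_S$.

\subsection{Germs through a Hodge generic point}

We use the following case of the Ax--Schanuel theorem \cite[Theorem 1.1]{BT}. If an irreducible analytic germ $A$ is Zariski dense in $S$, and $\tPhi(A)$ lies in an algebraic subvariety $E\subset\cD_S$, then
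\begin{equation}\label{E:AS}
 \dim A\ \le\ \dim S-\codim E\,.
\end{equation}

\begin{lemma}\label{L:generic}
Let $A$ be an irreducible analytic germ at a Hodge generic point of $S$, with $\tPhi(A)\subset E$. If every component $A\to\cD_j$ of $\tPhi$ is nonconstant, then \eqref{E:AS} holds.
\end{lemma}

\begin{proof}
Let $S'$ be the smooth locus of the Zariski closure of $A$. The germ lies in none of the countably many proper Hodge loci. So we may move its base point to a Hodge generic point of $S$ that lies in $S'$. Thus $S'$ and $S$ have the same generic Mumford--Tate group, and $\fh_{S'}$ is an ideal of $\fh$. If this ideal omitted $\fh_j$, then the map to $\cD_j$ would be constant on $S'$. So $\cD_{S'}=\cD_S$, and we apply \eqref{E:AS} to $S'$.
\end{proof}

\subsection{Germs through a general point}

\begin{lemma}\label{L:constr}
Fix a closed subvariety $E\subset\cD_S$ and an integer $a\ge1$. The set of $s\in S$ such that $\tPhi^{-1}(gE)$ has dimension at least $a$ at a lift of $s$, for some $g\in H(\bC)$, is constructible.
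\end{lemma}

\begin{proof}
As in \cite{BU}, we work on the flat $H(\bC)$--torsor $P=\pi_1(S)\backslash(\widetilde S\times H(\bC))$. The torsor, its connection, and the map $\phi:P\to\cD_S$ sending $(\tilde s,g)$ to $g^{-1}\tPhi(\tilde s)$ are algebraic \cite{Del,Sch}. The set in question is the image of the set of $p\in P$ at which the leaf through $p$ meets $\phi^{-1}(E)$ in dimension at least $a$.

Let $(R_p,\mathfrak n_p)$ be the local ring of this intersection. By the theory of the Hilbert--Samuel function, $\dim R_p\ge a$ if and only if
\[
 \dim_\bC R_p/\mathfrak n_p^{k+1}\ \ge\ \binom{k+a}{a}\qquad\text{for all }k\ge0\,.
\]
Choose \'etale coordinates on $S$ and local equations for $\phi^{-1}(E)$. The Taylor coefficients of these equations along the leaves are regular functions on open sets of $P$. So each of the inequalities is an upper bound on the rank of a matrix of regular functions, and defines a Zariski closed subset of $P$.
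\end{proof}

\begin{proposition}\label{P:ZP}
Suppose that the closed subvariety $E\subset\cD_S$ maps finitely to each $\cD_j$. There is a dense Zariski open set $S^\circ\subset S$ with the following property. For every $g\in H(\bC)$, the dimension of $\tPhi^{-1}(gE)$ at any of its points over $S^\circ$ is either zero or at most $\dim S-\codim E$.
\end{proposition}

\begin{proof}
Take $a=\max\{1,\,\dim S-\codim E+1\}$ in Lemma \ref{L:constr}. Since $\tPhi$ is immersive, a positive dimensional germ in $\tPhi^{-1}(gE)$ is nonconstant in each $\cD_j$. By Lemma \ref{L:generic}, the constructible set contains no Hodge generic point. So it is not Zariski dense.
\end{proof}

\begin{corollary}\label{C:ZP}
There is a dense Zariski open set $S^\circ\subset S$ with the following property. Let $A\subset S^\circ$ be a smooth locally closed subvariety of positive dimension, such that $\fh_A$ maps injectively to each $\fh_j$. Then, at every point $\tilde s$ of the lift of $A$,
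\[
 \dim A\ \le\ \dim_{\tilde s}\tPhi^{-1}(\cD_A)\ \le\ \dim S-\codim\cD_A\,.
\]
\end{corollary}

\begin{proof}
The map $\fh_A\to\fh_j$ is an injective morphism of Hodge structures. So $\cD_A\to\cD_j$ is an immersion of projective varieties, and is finite. It remains to see that the $\cD_A$ fall into finitely many $H(\bC)$--orbits.

The variety $\cD_A$ is determined by the semisimple subalgebra $\fh_{A,\bC}$, together with the semisimple element $\sE\in\fh_\bC$ that defines the Hodge grading at a point of $A$. The element $\sE$ normalizes the subalgebra, and lies in a fixed conjugacy class of $\fh_\bC$. There are finitely many conjugacy classes of semisimple subalgebras \cite{Ric}. Once the subalgebra is fixed, $\sE$ can be conjugated into the Lie algebra of a fixed maximal torus of its normalizer. That Lie algebra meets the conjugacy class of $\sE$ in finitely many points.
\end{proof}

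\subsection{Moving a proper intersection}

\begin{lemma}\label{L:move}
Let $E\subset\cD_S$ be a smooth closed subvariety. Suppose that $\tPhi^{-1}(g_0E)$ contains $\tilde s$, and has dimension at most $\dim S-\codim E$ there. Then for all $g\in H(\bC)$ close to $g_0$, the set $\tPhi^{-1}(gE)$ contains a point close to $\tilde s$. For some $g$, the map $\tPhi$ meets $gE$ transversally at some point.
\end{lemma}

\begin{proof}
Since $H(\bC)$ acts transitively on $\cD_S$, the set $\cZ=\{(g,\tilde s')\ |\ \tPhi(\tilde s')\in gE\}$ is a manifold of dimension $\dim H+\dim S-\codim E$. At $(g_0,\tilde s)$, the fibre of $\cZ\to H(\bC)$ has the least possible dimension. So this map is open near that point, and is a submersion at some nearby point. At the latter the intersection is transversal.
\end{proof}

\section{Monodromy along subvarieties}\label{S:sub}

In this section $\fh$ is a non-classical simple variation on $Y$, with immersive period map. Let $\sh$ be its dual Coxeter number and $\kappa$ its Killing form, and write $\cD=\cD_Y$. Choose a complex simple ideal $\fg\subset\fh_\bC$ that contains elements of the top degree $k\ge2$ of $\fh$. At a given point of $Y$, let $(e,y,e^-)$ be the triple of (L1) for $\fg$, so that $e\in\fh^k$.

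The goal of the section is to show that the monodromy along a general subvariety does not split.

\begin{proposition}\label{P:simple}
There is a dense Zariski open set $Y^\circ\subset Y$ such that $\fh_A$ is $\bQ$--simple for every smooth locally closed subvariety $A\subset Y^\circ$ of positive dimension. If $k\ge3$, then $\fh_A=\fh|_A$.
\end{proposition}

In outline, a second factor would force $\codim\cD_A\ge\sh$, whereas $\dim Y\le\sh-2$. Some real places of $\fh$ may be hermitian, and a second factor could vary at those places only. This is why both inequalities are needed.

\subsection{The dimension of $Y$}

\begin{lemma}\label{L:dim}
We have $\dim Y\le\sh-2$.
\end{lemma}

\begin{proof}
Let $\cO\subset\fg$ be the orbit of $e$. Since $e=\frac12[y,e]$, the element $e$ is orthogonal to its centralizer. So $\vartheta_x([\xi,x])=\kappa(x,\xi)$ defines a one-form on $\cO$. Up to sign, $d\vartheta$ is the Kostant--Kirillov symplectic form.

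Let $F\in\cD$ be the point at which $e$ was chosen, and let $I\subset\cD\times\cO$ be the $H(\bC)$--orbit of $(F,e)$. The fibres of $I\to\cD$ are cones, of some dimension $c\ge1$. By (L2), the fibres $E_x\subset\cD$ of $I\to\cO$ have codimension $2\sh-2-c$. Let $\widetilde I\to\widetilde Y$ be the pullback of $I$ under $\tPhi$, and let $\psi:\widetilde I\to\cO$ be the projection.

By Griffiths transversality, a vector in the image of $d\psi$ has the form $[\xi,x]$, with $\xi\in F^{-1}\fh_\bC$ and $x\in F^2\fh_\bC$. Then $\kappa(x,\xi)=0$, so $\psi^*\vartheta=0$. The image of $d\psi$ is therefore isotropic, and $\psi$ has rank at most $\sh-1$. Hence the fibres $\psi^{-1}(x)=\tPhi^{-1}(E_x)$ have dimension at least
\[
 \dim Y+c-(\sh-1)
\]
at each of their points.

If $\dim Y\ge\sh-1$, this number is positive. Lemma \ref{L:generic} then bounds the dimension of a fibre at a Hodge generic point by $\dim Y+c-(2\sh-2)$. Since $\sh\ge2$, this is a contradiction.
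\end{proof}

\subsection{Proof of Proposition \ref{P:simple}}

Take $Y^\circ$ from Corollary \ref{C:ZP}, and write $\fm=\fh_A$. The injectivity hypothesis of the corollary is automatic, because $\fh$ is simple. With Lemma \ref{L:dim} we obtain
\begin{equation}\label{E:small}
 \codim\cD_A\ \le\ \dim Y-1\ <\ \sh\,.
\end{equation}

\subsubsection{The complement of $\fm$}
By Corollary \ref{C:ZP} and Lemma \ref{L:move}, $\tPhi$ meets a translate of $\cD_A$ transversally. So the tangent space of $\cD_A$ and the horizontal subspace span the tangent space of $\cD$ at one point of $\cD_A$. By homogeneity they do so at every point of $\cD_A$. That is, $\fm_\bC+F^{-1}\fh_\bC=\fh_\bC$. Since $\fm$ is a Hodge substructure, $\fm_\bC$ contains $\fh^j$ for all $|j|\ge2$.

Let $\fr$ be the orthogonal complement of $\fm_\bC$ under $\kappa$. It is a graded $\fm_\bC$--module, and
\[
 \fh_\bC=\fm_\bC\oplus\fr\,,\qquad
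 \fr=\fr^{-1}\oplus\fr^0\oplus\fr^1\,,\qquad
 \dim\fr^{-1}=\codim\cD_A\,.
\]

\subsubsection{The factor containing $e$}
The elements $e$ and $e^-$ lie in $\fm_\bC$, and so does $y$. The component of $e$ in any simple ideal of $\fm_\bC$ lies in the $2$--eigenspace of $\ad y$. By (L1), $e$ lies in a single simple ideal $\fa$. Then $y,e^-\in\fa$ too.

Let $U$ be the $(-1)$--eigenspace of $\ad y$ in $\fr$. It is graded. The map $\ad e$ is injective on $U$, and raises degrees by $k\ge2$. Hence
\begin{equation}\label{E:U}
 U\ \subset\ \fr^{-1}\,.
\end{equation}
The eigenspaces of $\ad y$ with nonzero eigenvalue lie in $\fa+U+[e,U]$. So (L1) implies that
\begin{equation}\label{E:gen}
 \text{the subalgebra generated by $\fa$ and $U$ contains $\fg$.}
\end{equation}

If $k\ge3$, then $U=0$. So $\fg\subset\fm_\bC$, and Galois conjugation gives $\fm=\fh$.

\subsubsection{A second factor}
Suppose that $\fm$ has a factor $\fm'$ with $\fa\not\subset\fm'_\bC$, and let $\sh'$ be its dual Coxeter number. The algebra $\fm'_\bC$ commutes with $\fa$, and so preserves $U$. Since $\fm'$ is nonzero and defined over $\bQ$, its projection to $\fg$ is nonzero. By \eqref{E:gen}, it acts nontrivially on $U$. Thus (L3) gives
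\begin{equation}\label{E:dimU}
 \dim U\ \ge\ \sh'\,.
\end{equation}

Some complex simple ideal of $\fm'_\bC$ is nontrivially graded. Let $e'$ be a highest root vector of that ideal, of degree $j\ge1$. By (L2), the rank of $\ad e'$ is at least $2\sh-2$ on $\fh_\bC$, and is exactly $2\sh'-2$ on $\fm_\bC$. So its rank on $\fr$ is at least $2(\sh-\sh')$.

The map $\ad e'$ vanishes on $\fr^1$. If $j\ge2$, it also vanishes on $\fr^0$. If $j=1$, its restrictions to $\fr^0$ and $\fr^{-1}$ are transposes of one another under $\kappa$, up to sign. In both cases its rank on $\fr^{-1}$ is at least $\sh-\sh'$.

Finally, $\ad e'$ preserves $U$ and raises degrees. By \eqref{E:U}, it vanishes on $U$. Together with \eqref{E:dimU}, this yields
\[
 \codim\cD_A\ =\ \dim\fr^{-1}\ \ge\ \dim U+(\sh-\sh')\ \ge\ \sh\,,
\]
which contradicts \eqref{E:small}. \qed

\section{Proof of Theorem \ref{T:structure}}\label{S:proof}

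\subsection{Basic idea of the proof}

Proposition \ref{P:simple} and an induction on dimension give everything except the bound on the degree. The Galois conjugates of a map $T'\to Y$ over $T$ all have the same monodromy algebra. We show that only boundedly many distinct maps can have this property.

\subsection{Maps with the same monodromy}

\begin{proposition}\label{P:bound}
Let $(Y,\fh)$ be as in \S\ref{S:sub}. There are an integer $d$ and a dense Zariski open set $Y^\circ\subset Y$ with the following property. Let $f_1,\dots,f_N:T\to Y^\circ$ be distinct morphisms from a smooth variety, such that the $\mon(f_i^*\fh)$ are all isomorphic to one simple variation. Then $N\le d$.
\end{proposition}

\begin{proof}
Set $n=\dim\cD$. Since $\fh$ is non-classical and the period map is horizontal, $\dim Y\le n-1$. Equip $Y^n$ with the variation $\bigoplus p_i^*\fh$, where the $p_i$ are the projections. Call a smooth locally closed subvariety $A\subset Y^n$ \emph{diagonal} if its monodromy algebra is $\bQ$--simple and every $p_i$ is nonconstant on $A$. The monodromy algebra of a diagonal $A$ maps injectively to each $p_i^*\fh$.

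Let $S$ be an irreducible component of the Zariski closure of the union of the diagonal subvarieties. The diagonal subvarieties contained in $S$ are Zariski dense in $S$. If some $p_i:S\to Y$ is not dominant, we remove the closure of its image from $Y^\circ$.

Suppose that all the $p_i:S\to Y$ are dominant, and work on the smooth locus of $S$. Each $p_i^*\fh$ is a simple quotient of $\fh_S$, and so is isomorphic to exactly one factor. Every factor arises in this way. Let $l$ be the number of factors, so that $\dim\cD_S=ln$. If two indices $i,j$ give the same factor, then $dp_i$ and $dp_j$ have the same kernel on $S$, because the period map of $Y$ is immersive. Hence $\dim S\le l\dim Y\le l(n-1)$. Apply Corollary \ref{C:ZP} to a diagonal $A\subset S^\circ$. Since $\dim\cD_A\le n$, we find
\[
 1\ \le\ \dim A\ \le\ l(n-1)-(ln-n)\ =\ n-l\,.
\]
So two distinct indices $i,j$ do give the same factor. The closure of $(p_i,p_j)(S)$ in $Y\times Y$ is then generically finite over both copies of $Y$.

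Let $R$ be the union of these finitely many correspondences and their transposes. Shrink $Y^\circ$ so that each of its points is $R$--related to at most $\nu$ points, for some $\nu$.

Now consider any $n$ of the maps $f_i$. Each factor of the sum of the corresponding $f_i^*\fh$ is isomorphic to one of the $\mon(f_i^*\fh)$. Distinct factors are non-isomorphic, so there is only one. Thus a dense open part of the image of $T$ in $Y^n$ is diagonal. It lies in some component $S$. By the choice of $Y^\circ$, all projections of that component are dominant.

Choose $t\in T$ at which the points $f_i(t)$ are distinct. We have shown that among any $n$ of these points, two are $R$--related. A maximal set of pairwise unrelated points therefore has at most $n-1$ elements, and every other point is related to one of them. Hence $N\le(n-1)(\nu+1)$.
\end{proof}

\subsection{The induction}

We argue by induction on $\dim B$. Nothing occurs in $\bV$ when $B$ is a point. Passing to a finite \'etale cover of $B$, we may assume that $\bV$ is neat.

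A factor of $f^*\bV$ maps injectively to $f^*\fh$ for some factor $\fh$ of $\bV$, and is then a factor of $f^*\fh$. So we may assume that $\bV=\fh$ is simple. We may also assume that $\fh$ is non-classical, since otherwise only classical variations occur in it.

Let $Y$ be the dense stratum of the period image (\S\ref{S:image}). Shrink it so that Propositions \ref{P:simple} and \ref{P:bound} hold with $Y^\circ=Y$. The other strata have smaller dimension, and the inductive hypothesis applies to them. We add $(Y,\fh)$ to the finite list that they provide.

It remains to treat a simple variation $\fm$ on $T$ that occurs through maps $u:T'\to T$ and $f:T'\to Y$. Replace $T'$ by a smooth dense open subset of its image in $T\times Y$. By \S\ref{S:neat}, $u^*\fm$ is still a factor of $f^*\fh$. The map $f$ is nonconstant, so Proposition \ref{P:simple}, applied to a smooth open part of its image, gives
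\[
 u^*\fm\ \simeq\ \mon(f^*\fh)\,.
\]
If $\fm^k\ne0$ for some $k\ge3$, the same proposition gives $u^*\fm\simeq f^*\fh$.

A tangent vector killed by $du$ is killed by the differential of the period map of $u^*\fm$. By \S\ref{S:mon}, it is killed by that of $f^*\fh$, and so by $df$. Since $(u,f)$ is an embedding, $du$ is injective. So $u$ is generically finite, of some degree $N$.

Let $\hat u:\widehat T\to T$ be a Galois closure of $u$, restricted to a suitable dense open set. The $N$ maps $\widehat T\to T'$ over $T$, composed with $f$, give maps $f_1,\dots,f_N:\widehat T\to Y$. They are distinct, because $T'\subset T\times Y$. Each $\mon(f_i^*\fh)$ is isomorphic to $\hat u^*\fm$. Proposition \ref{P:bound} gives $N\le d$. \qed

\section{Discussion of Conjecture \ref{conj}}\label{S:discuss}

We say that a variation $\bW$ on $T$ is \emph{induced from} a variation $\bV'$ on $B'$ if $u^*\bW\simeq f^*\bV'$, for some dominant $u:T'\to T$ and some $f:T'\to B'$. The isomorphism is only required to be rational, so Hecke correspondences are accounted for. In the hermitian case, all period maps to a given period space are induced from a single variation.

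\begin{theorem}\label{T:nouniv}
Let $W_\bZ$ be a lattice of signature $(8,q)$, with $35\le q\le41$. Given any finite collection of variations, there is a nonconstant variation $\bW$ of weight two, with polarized lattice $W_\bZ$ and Hodge numbers $(4,q,4)$, such that:
\begin{enumerate}
\item[(a)] its monodromy is Zariski dense in $\mathrm{SO}(W_\bQ)$;
\item[(b)] it is subordinate to the primitive cohomology of the family of smooth quintic surfaces;
\item[(c)] it is induced from no member of the collection.
\end{enumerate}
\end{theorem}

\subsection{Construction of the variations}

The primitive cohomology $\bV$ of the smooth quintic surfaces has Hodge numbers $(4,44,4)$. Its period image has dimension $40$, by local Torelli \cite{Gri}. On a neat cover its monodromy is Zariski dense in $H=\mathrm{SO}(V)$, where $V$ is the rational fibre \cite{Bea}. Let $Y$ be the dense stratum of the period image of that cover. Then $\cD=\cD_Y$ is the variety of isotropic $4$--planes in $V_\bC$.

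Set $c=44-q$, so that $3\le c\le9$. Since $c\ge3$, the Hasse--Minkowski theorem gives an isometric embedding $W_\bQ\subset V$. The isotropic $4$--planes in $W_\bC$ form a smooth subvariety $E\subset\cD$ of codimension $4c<40$. Shrink $Y$ so that Corollary \ref{C:ZP}, and Proposition \ref{P:ZP} for $E$, hold on all of $Y$.

The following density argument is that of \cite{ES,KU}. Given $s\in Y$, choose a real subspace of $H^{1,1}_s$ of dimension $c$. Its orthogonal complement is $g_0W_\bR$ for some $g_0\in H(\bR)$. The set $\tPhi^{-1}(g_0E)$ contains a lift of $s$, and has dimension at least $40-4c>0$ there. By Proposition \ref{P:ZP}, the dimension is exactly $40-4c$. Now $H(\bQ)$ is dense in $H(\bR)$. So Lemma \ref{L:move} gives rational $g$ for which $\tPhi^{-1}(gE)$ has points arbitrarily close to that lift.

The components of these sets project to Hodge loci, which are algebraic \cite{CDK}. Taking smooth loci, we obtain a Zariski dense collection of subvarieties $A\subset Y$, each of dimension $40-4c$. On $A$ the Hodge classes in $(gW_\bQ)^\perp$ are invariant, by neatness. So $gW_\bQ$ defines a subvariation $\bW_A\subset\bV|_A$. On a finite \'etale cover of $A$, its monodromy preserves the lattice $gW_\bZ$. Property (b) is clear.

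We have $\fh_A\subset\fso(gW_\bQ)$ and $\cD_A\subset gE$. Corollary \ref{C:ZP} gives $\codim\cD_A\le4c$, so $\cD_A=gE$. Thus $\fh_{A,\bC}$ contains all the graded pieces of $\fso(gW_\bC)$ of nonzero degree. These generate that simple algebra, which proves (a).

\subsection{Proof of Theorem \ref{T:nouniv}(c)}

Suppose that every $\bW_A$ is induced from a member of the finite collection. By \S\S\ref{S:neat} and \ref{S:image}, we may assume that the members are neat and have immersive period maps. One member $(Y',\bV')$ serves for a Zariski dense set of the $A$. For each of these there is a smooth subvariety $A'\subset Y\times Y'$, dominating $A$, on which $\bW_A\simeq\bV'$.

Let $S$ be the smooth locus of a component of the Zariski closure of $\bigcup A'$ that dominates $Y$. Equip $S$ with the variation $\bV\oplus\bV'$. Choose an $A'$ whose closure lies in that of $S$ and which meets the open set $S^\circ$ of Corollary \ref{C:ZP}. Shrink it so that it lies in $S^\circ$.

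On $S$, the monodromy algebra of $\bV$ is $\fso(V)$. That of $\bV'$ lies in the orthogonal algebra of a polarization, and contains the monodromy algebra along $A'$. So it is isomorphic to $\fso(W_\bQ)$. These two simple algebras are not isomorphic. Hence $\fh_S$ is their direct sum, and $\dim\cD_S=\dim\cD+\dim E$.

The algebra $\fh_{A'}\simeq\fso(W_\bQ)$ maps injectively to both factors, and $\dim\cD_{A'}=\dim E$. So Corollary \ref{C:ZP} gives
\[
 40-4c\ \le\ \dim A'\ \le\ \dim S-\dim\cD\,.
\]
On the other hand, the period map of $\bV'$ is immersive and horizontal, and the horizontal subbundle is proper because $h^{2,0}=4$. So $\dim Y'<\dim E=\dim\cD-4c$. It follows that $\dim S-\dim\cD<40-4c$, a contradiction. \qed

\begin{remark}
By Theorem \ref{T:main}, all the variations $\bW_A$ are $m$--free for a single $m$. Conjecture \ref{conj} itself remains open. The proof of Theorem \ref{T:main} would establish it if, for each $r$, every non-classical simple variation of rank at most $r$ occurred in one of finitely many variations. Theorem \ref{T:nouniv} shows that ``occurs in'' cannot be replaced by ``is induced from'' in a statement of this kind.
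\end{remark}

\end{document}
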